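\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\Cd}{\mathcal C^{\downarrow}}
\newcommand{\hCd}{\widehat{\mathcal C^{\downarrow}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sets}{\mathbf{Set}}
\newcommand{\Met}{\mathbf{1Met}}
\newcommand{\EM}{\mathbf{EM}}
\newcommand{\Alg}{\mathbf A}
\newcommand{\QA}{\mathbf{QA}}
\newcommand{\ET}{\mathtt{Th}_{CS}}
\newcommand{\QET}{\mathtt{QTh}_{CS}}
\newcommand{\cc}{\mathit{cc}}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Nondeterminism, Probability, and Termination:\\
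Presentations from One Universal Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the equational and metric presentation theorems of
Mio, Sarkis and Vignudelli for convex sets of distributions with termination.
The free convex semilattice with bottom is found inside the free pointed
convex semilattice, as the subalgebra generated by the elements
$x\oplus\star$, and inherits its universal property by restriction.
\end{abstract}

\section{Introduction}

Monads give a uniform account of computational effects \cite{Moggi}. A
\emph{presentation} of a monad $M$ identifies its Eilenberg--Moore category
$\EM(M)$ with the category of models of an equational theory, and so provides
a calculus for the effect. For nondeterministic and probabilistic choice
together, the standard monad is the monad $\C$ of non-empty finitely generated
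convex sets of distributions, presented by convex semilattices
\cite{BSV,BSVbases}. Its Hausdorff--Kantorovich lifting to metric spaces has a
corresponding presentation \cite{MV} by a quantitative equational theory in
the sense of \cite{MPP}.

Mio, Sarkis and Vignudelli \cite{MSV} consider a constant $\star$ for
termination, governed by the bottom axiom $x\oplus\star=x$ and possibly by the
black-hole axiom $x+_p\star=\star$. Their main result is the construction of
three monads with the presentations
\begin{align*}
\EM(\C+\one)&\cong\Alg(\ET^{\bot,BH}),\\
\EM(\Cd)&\cong\Alg(\ET^{\bot}),\\
\EM(\hCd)&\cong\QA(\QET^{\bot}).
\end{align*}
Here $\C+\one$ consists of possibly empty convex sets of distributions, $\Cd$
of downward closed convex sets of subdistributions, and $\hCd$ is the metric
lifting of $\Cd$.

The proof in \cite{MSV}, which is the only proof of the three statements that
we know of, treats each monad as a \emph{quotient} of $\C(\cdot+\one)$ or of
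its lifting. It imports the presentations of \cite{BSV,MV} and the unique
bases of \cite{BSVbases}. It then verifies a distributive law, the monad laws
for $\Cd$ and the laws of two monad maps, and finally determines which
algebras factor through these maps. Related monads have been presented by
means of weak distributive laws \cite{GP,BS}, and the lower mixed powerdomain
of \cite{KP} is a domain-theoretic relative of $\Cd$.

\textbf{Contributions.} We prove all three statements, including the existence
of the monads, with none of these imports or verifications.
\begin{enumerate}
\item In Section~\ref{sec:plus} we obtain $\C+\one$ by extending the universal
property of $\C(X)$ to one extra element.
\item In Section~\ref{sec:down}, which contains the main simplification, we
treat $\Cd(X)$ as a \emph{subalgebra} of $\C(X+\one)$. Its universal property
then reduces to the equality $f(x)\oplus\star=f(x)$.
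\item In Section~\ref{sec:met} the same argument gives the metric theorem,
since restrictions of non-expansive maps are non-expansive. No estimate on the
multiplication is needed.
\end{enumerate}

Apart from elementary facts on adjunctions and metrics, the only result used
without proof is the classical description of free convex algebras. Several
other ingredients are known, and we prove them so that the whole argument can
be seen. Proposition~\ref{prop:free} is in \cite{BSV}, and the construction
behind it goes back to the theory of modals \cite{RS}. The empty set is
adjoined as in \cite[\S4]{PZ}. Proposition~\ref{prop:monadic} is a case of
strict monadicity (\cite[VI.8]{ML}, \cite{MSVuniv}).
Proposition~\ref{prop:metric} is a result of \cite{MV}, and its proof follows
the coupling and matching arguments of \cite{MPP,MV}. Finally, the
substitution $x\mapsto x\oplus\star$ appears in \cite{MSV}, where it is shown
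to induce the downward closure operator and serves as the quotient map. Our
contribution is to use the inclusion of its image instead.

\section{Background}

Following \cite{MSV}, we reserve the heading ``Proposition'' for known facts.
We refer to \cite{ML} for monads and adjunctions. Recall that an algebra for a
monad $(M,\eta,\mu)$ is an arrow $\alpha:M(A)\to A$ with $\alpha\circ\eta=\id$
and $\alpha\circ\mu=\alpha\circ M(\alpha)$.

\subsection{Convex Sets and Equational Theories}

\begin{definition}[Theories]
A \emph{convex algebra} has binary operations $+_p$, for $p\in(0,1)$,
satisfying
\begin{align*}
(A_p)\quad&(x+_qy)+_pz=x+_{pq}\bigl(y+_{\frac{p(1-q)}{1-pq}}z\bigr),\\
(C_p)\quad&x+_py=y+_{1-p}x,\\
(I_p)\quad&x+_px=x.
\end{align*}
The theory $\ET$ of \emph{convex semilattices} adds an associative,
commutative and idempotent operation $\oplus$ with
\[(D)\quad x+_p(y\oplus z)=(x+_py)\oplus(x+_pz).\]
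Adding a constant $\star$ gives the theory $\ET^\star$ of \emph{pointed}
convex semilattices. Adding next $(\bot)$ $x\oplus\star=x$ gives $\ET^\bot$,
and adding further $(BH)$ $x+_p\star=\star$ gives $\ET^{\bot,BH}$. The models
of a theory $\mathtt{Th}$ and their homomorphisms form the category
$\Alg(\mathtt{Th})$.
\end{definition}

Let $\D(X)$ be the set of finitely supported probability distributions on $X$,
with $\varphi+_p\psi=p\varphi+(1-p)\psi$. Every distribution is built from
Dirac distributions $\delta_x$ by finitely many of these operations. We write
$\D(h)$ for the pushforward along $h$, and call a map \emph{affine} if it
preserves every $+_p$.

\begin{proposition}[{\cite{Neumann}; see \cite[\S2.1]{KP}}]
For every convex algebra $A$ and map $f:X\to A$ there is a unique affine map
$\bar f:\D(X)\to A$ with $\bar f(\delta_x)=f(x)$.
\end{proposition}

Write $\cc$ for convex hull. For $S,T\subseteq\D(X)$ put
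\begin{equation}\label{eq:ops}
\begin{aligned}
S\oplus T&=\cc(S\cup T),\\
S+_pT&=\{\varphi+_p\psi\mid\varphi\in S,\ \psi\in T\}.
\end{aligned}
\end{equation}
More generally, for positive weights $p_1,\dots,p_n$ with sum $1$, the
\emph{weighted Minkowski sum} $\sum_ip_i\cdot S_i$ is the set of all
$\sum_ip_i\varphi_i$ with $\varphi_i\in S_i$. Let $\C(X)$ consist of the sets
$S=\cc(F)$ with $F\subseteq\D(X)$ finite and non-empty. Any such $F$, minimal
or not, is a \emph{base} of $S$. For $h:X\to Y$ let
$\C(h)(S)=\{\D(h)(\varphi)\mid\varphi\in S\}$.

\begin{proposition}\label{prop:free}
With the operations \eqref{eq:ops}, $\C(X)$ is a convex semilattice. For every
convex semilattice $A$ and map $f:X\to A$ there is a unique homomorphism
$f^\sharp:\C(X)\to A$ with $f^\sharp(\{\delta_x\})=f(x)$. For any base $F$ of
$S$,
\begin{equation}\label{eq:ext}
f^\sharp(S)=\bigoplus_{\varphi\in F}\bar f(\varphi).
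\end{equation}
\end{proposition}

\begin{proof}
The set $\C(X)$ is closed under the operations, since
\begin{equation}\label{eq:bases}
\begin{aligned}
\cc(F)\oplus\cc(G)&=\cc(F\cup G),\\
\cc(F)+_p\cc(G)&=\cc(F+_pG).
\end{aligned}
\end{equation}
In the second line, the left side is convex and contains $F+_pG$, and
conversely
$(\sum_ia_i\varphi_i)+_p(\sum_jb_j\psi_j)
=\sum_{i,j}a_ib_j(\varphi_i+_p\psi_j)$.
The operation $\oplus$ is the join for inclusion. The axioms $(A_p)$ and
$(C_p)$ hold elementwise, $(I_p)$ is convexity, and $(D)$ follows from
\eqref{eq:bases} because $+_p$ distributes over unions.

Order $A$ by $a\le b$ iff $a\oplus b=b$. By $(D)$ and $(C_p)$, the operation
$+_p$ distributes over $\oplus$ in each argument, and so is monotone. Thus
$\bar f(\varphi),\bar f(\psi)\le a$ implies
$\bar f(\varphi+_p\psi)\le a+_pa=a$. It follows that $\bar f(F)$ and
$\bar f(\cc(F))$ have the same upper bounds. The right side of \eqref{eq:ext}
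is therefore the least upper bound of $\bar f(S)$, whichever base is used, and
we take it as the definition of $f^\sharp$. By \eqref{eq:bases}, $f^\sharp$
preserves $\oplus$, and
\begin{align*}
f^\sharp(\cc(F)+_p\cc(G))
&=\bigoplus_{\varphi\in F,\,\psi\in G}
   \bigl(\bar f(\varphi)+_p\bar f(\psi)\bigr)\\
&=f^\sharp(\cc(F))+_pf^\sharp(\cc(G)).
\end{align*}
It is unique because the sets $\{\delta_x\}$ generate all singletons under the
$+_p$, and the singletons generate $\C(X)$ under $\oplus$.
\end{proof}

The next formula will identify the multiplications.

\begin{proposition}\label{prop:union}
Let $A$ be a convex semilattice whose elements are convex, possibly empty,
subsets of $\D(Y)$, with the operations \eqref{eq:ops}. For every $g:X\to A$,
\[
\bar g(\varphi)=\!\!\sum_{x\in\supp(\varphi)}\!\!\varphi(x)\cdot g(x),
\qquad
g^\sharp(S)=\bigcup_{\varphi\in S}\bar g(\varphi).
\]
\end{proposition}

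\begin{proof}
The first equality follows by induction on the size of the support, writing
$\varphi=\delta_x+_p\psi$ with $x\notin\supp(\psi)$. For the second,
$g^\sharp(S)$ contains the union, since every $\varphi\in S$ belongs to some
base. The union is convex, since
$\bar g(\varphi)+_p\bar g(\psi)=\bar g(\varphi+_p\psi)$, and so contains
$g^\sharp(S)$ by \eqref{eq:ext}.
\end{proof}

Taking $g(x)=\{\delta_{h(x)}\}$ gives $g^\sharp=\C(h)$. In particular, $\C(h)$
is a homomorphism.

\subsection{Metric Spaces and Quantitative Equational Theories}

Let $\Met$ be the category of metric spaces with distances in $[0,1]$ and
non-expansive maps. We write $d$ for the metric of any given space. With
$\one=\{\star\}$, the coproduct $X+\one$ has $d(x,\star)=1$ for all $x\in X$.
The \emph{Kantorovich metric} on $\D(X)$ is
\[K(\varphi,\psi)=\inf_\omega\sum_{x,y}\omega(x,y)\,d(x,y),\]
where $\omega$ ranges over \emph{couplings}, that is, elements of
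$\D(X\times X)$ with marginals $\varphi$ and $\psi$. Members of $\C(X)$ are
compact, being continuous images of simplices. So the Hausdorff metric $HK$ on
$\C(X)$ has the following description: $HK(S,T)\le r$ iff each point of either
set has $K$-distance at most $r$ from some point of the other.

\begin{definition}[Quantitative theories]
A \emph{quantitative convex semilattice} is a convex semilattice with a
$1$-bounded metric such that
\begin{align*}
(H)\ \ &d(a\oplus a',b\oplus b')\le\max\{d(a,b),d(a',b')\},\\
(K)\ \ &d(a+_pa',b+_pb')\le p\,d(a,b)+(1-p)\,d(a',b').
\end{align*}
Those with a constant $\star$ satisfying $(\bot)$ form the category
$\QA(\QET^\bot)$, with non-expansive homomorphisms as arrows.
\end{definition}

This is the category of \cite{MSV}, with satisfaction of the quantitative
inferences written out. Both inequalities make the corresponding operation
non-expansive.

\subsection{Free Algebras and Presentations}

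Let $\mathbf V$ be one of the categories $\Alg(\mathtt{Th})$, with base
category $\mathbf B=\Sets$, or $\QA(\QET^\bot)$, with $\mathbf B=\Met$. An
algebra $M(X)\in\mathbf V$ with a $\mathbf B$-arrow $\eta:X\to M(X)$ is
\emph{free} if each $\mathbf B$-arrow from $X$ to an algebra in $\mathbf V$
extends along $\eta$ to a unique $\mathbf V$-arrow.

\begin{proposition}\label{prop:monadic}
Suppose that every $X\in\mathbf B$ has a free algebra $M(X)$. Let $M(h)$ be
the extension of $\eta\circ h$, and let $\mu_X$ be the extension of
$\id_{M(X)}$. Then $(M,\eta,\mu)$ is a monad on $\mathbf B$, and
$\EM(M)\cong\mathbf V$ by an isomorphism that leaves carriers and maps
unchanged.
\end{proposition}

\begin{proof}
The triple is the monad of the free--forgetful adjunction. The comparison
functor sends $A\in\mathbf V$ to $(A,e_A)$, where $e_A:M(A)\to A$ extends
$\id_A$. We construct its inverse. Given $(A,\alpha)\in\EM(M)$, interpret each
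operation symbol $o$, including the constant, by
\begin{equation}\label{eq:induced}
o^A(\vec a)=\alpha\bigl(o(\eta\vec a)\bigr).
\end{equation}
For a tuple $\vec s$ in $M(A)$, evaluating
$\alpha\circ\mu=\alpha\circ M(\alpha)$ at $o(\eta\vec s)$ gives
$\alpha(o(\vec s))=o^A(\alpha\vec s)$. So $\alpha$ is a homomorphism. It is
surjective because $\alpha\circ\eta=\id$, and hence $A$ satisfies all
equations true in $M(A)$. In the metric case, $(H)$ and $(K)$ pass from $M(A)$
to $A$ through \eqref{eq:induced}, because $\alpha$ and $\eta$ are
non-expansive. Thus $A\in\mathbf V$, and $\alpha=e_A$ by uniqueness.

Conversely, for $A\in\mathbf V$ and $\alpha=e_A$, formula \eqref{eq:induced}
returns the original operations. Finally, a morphism
$h:(A,\alpha)\to(B,\beta)$ in $\EM(M)$ is a homomorphism: evaluate
$h\circ\alpha=\beta\circ M(h)$ at $o(\eta\vec a)$.
\end{proof}

\section{$\Sets$ monad $\C+\one$ and its presentation}\label{sec:plus}

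We represent the extra element of $\C(X)+\one$ by the empty set.

\begin{definition}[$\C+\one$]\label{def:plus}
Let $(\C+\one)(X)=\C(X)\cup\{\emptyset\}$. A map $h$ acts as $\C(h)$ and fixes
$\emptyset$. The unit is $x\mapsto\{\delta_x\}$, and the multiplication is
\begin{equation}\label{eq:mu}
\mu(S)=\bigcup_{\Phi\in S}\ \sum_{U\in\supp(\Phi)}\Phi(U)\cdot U.
\end{equation}
\end{definition}

The sum is empty exactly when $\Phi(\emptyset)>0$. So $\mu$ discards those
$\Phi$ and applies the multiplication of $\C$ to the rest, returning
$\emptyset$ if none remain. This is the multiplication of \cite{MSV}.

\begin{theorem}\label{thm:plus}
Definition~\ref{def:plus} gives a monad on $\Sets$, and
$\EM(\C+\one)\cong\Alg(\ET^{\bot,BH})$.
\end{theorem}

\begin{proof}
Equip $\C(X)\cup\{\emptyset\}$ with the operations \eqref{eq:ops} and
$\star=\emptyset$. Then $\emptyset$ is neutral for $\oplus$ and absorbing for
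$+_p$, so the semilattice laws, $(\bot)$ and $(BH)$ hold. By
Proposition~\ref{prop:free}, the other axioms need checking only when some
variable is $\emptyset$. In that case both sides of $(A_p)$, $(C_p)$ and
$(I_p)$ are $\emptyset$. Both sides of $(D)$ are $\emptyset$, $x+_pz$ or
$x+_py$, according as $x$, $y$ or $z$ is empty.

Let $f:X\to A$ with $A\in\Alg(\ET^{\bot,BH})$. A homomorphism extending $f$
must be $f^\sharp$ on $\C(X)$ and send $\emptyset$ to $\star$. This map is a
homomorphism: when an argument is $\emptyset$, the required equalities are
instances of $(\bot)$ and $(BH)$, up to commutativity. So our algebra is free,
and Proposition~\ref{prop:monadic} applies. By Proposition~\ref{prop:union},
the extensions of $\eta\circ h$ and of the identity are the maps of
Definition~\ref{def:plus}.
\end{proof}

\section{$\Sets$ monad $\Cd$ and its presentation}\label{sec:down}

Dropping the coordinate $\star$ is an affine bijection from $\D(X+\one)$ to
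the finitely supported subdistributions on $X$. We identify the two, so that
$\delta_\star$ is the zero function $0$, and order them pointwise on $X$. We
make $\C(X+\one)$ a pointed convex semilattice by interpreting $\star$ as
$\{0\}$.

\begin{definition}[$\Cd$]\label{def:down}
A set $S\in\C(X+\one)$ is \emph{$\bot$-closed} if $\psi\le\varphi\in S$
implies $\psi\in S$. Let $\Cd(X)$ be the collection of these sets, and let
$\Cd(h)$ be the restriction of $\C(h+\one)$. The unit is
\[\eta(x)=\{\delta_x\}\oplus\{0\}=\{t\,\delta_x\mid t\in[0,1]\}.\]
The multiplication is given by \eqref{eq:mu}, where the summand for $U=\star$
is read as $\Phi(\star)\cdot\{0\}$.
\end{definition}

Thus the multiplication is that of $\C(\cdot+\one)$ restricted to
$\bot$-closed sets, as in \cite{MSV}. That all these maps take $\bot$-closed
values is part of the next statement.

\begin{theorem}\label{thm:down}
Definition~\ref{def:down} gives a monad on $\Sets$, and
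$\EM(\Cd)\cong\Alg(\ET^{\bot})$.
\end{theorem}

One lemma suffices. For a map $f:X\to A$ into a pointed convex semilattice,
let $f_\star:X+\one\to A$ extend $f$ by sending $\star$ to the constant of
$A$.

\begin{lemma}\label{lem:sub}
$\Cd(X)$ is the pointed subalgebra of $\C(X+\one)$ generated by the sets
$\eta(x)$, for $x\in X$.
\end{lemma}

\begin{proof}
The subdistributions below $\varphi$ are the pointwise products $u\varphi$
with $u:X\to[0,1]$. So a set is $\bot$-closed iff it is mapped into itself by
all the linear maps $\varphi\mapsto u\varphi$. This property holds for $\{0\}$
and for $\eta(x)$. It is preserved by $\oplus$ and $+_p$, since linear maps
preserve convex combinations. Hence $\Cd(X)$ is a subalgebra containing every
$\eta(x)$.

Now apply Proposition~\ref{prop:union} to $g=\eta_\star$. Choosing a point
$u(x)\delta_x$ in each segment $\eta(x)$, we find
\[\bar g(\varphi)=\{u\varphi\mid u:X\to[0,1]\}=\{\psi\mid\psi\le\varphi\}.\]
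A $\bot$-closed set $S$ therefore equals
$\bigcup_{\varphi\in S}\bar g(\varphi)=g^\sharp(S)$. By \eqref{eq:ext}, it is
built from values of $g$ by finitely many operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:down}]
The subalgebra $\Cd(X)$ satisfies $(\bot)$, since each of its members contains
$0$. Given $f:X\to A$ with $A\in\Alg(\ET^\bot)$, let $f^\downarrow$ be the
restriction to $\Cd(X)$ of $(f_\star)^\sharp:\C(X+\one)\to A$. It preserves
$\oplus$, $+_p$ and $\star$, and
\[f^\downarrow(\eta(x))=f(x)\oplus\star=f(x).\]
By Lemma~\ref{lem:sub} it is the only such homomorphism. So $\Cd(X)$ is free,
and Proposition~\ref{prop:monadic} applies.

It remains to recognise the monad. The homomorphism $\C(h+\one)$ sends $\{0\}$
to $\{0\}$ and $\eta(x)$ to $\eta(h(x))$. By Lemma~\ref{lem:sub} it maps
$\Cd(X)$ into $\Cd(Y)$, and its restriction is the extension of $\eta\circ h$.
The extension $\id^\downarrow$ of the identity of $\Cd(X)$ is the stated
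multiplication, by Proposition~\ref{prop:union} with $g=\id_\star$.
\end{proof}

\section{$\Met$ monad $\hCd$ and its presentation}\label{sec:met}

\begin{definition}[$\hCd$]\label{def:met}
For $X\in\Met$, let $\hCd(X)$ be the set $\Cd(X)$ as a metric subspace of
$(\C(X+\one),HK)$. The action on arrows, the unit and the multiplication are
the functions of Definition~\ref{def:down}.
\end{definition}

\begin{theorem}\label{thm:met}
Definition~\ref{def:met} gives a monad on $\Met$, and
$\EM(\hCd)\cong\QA(\QET^{\bot})$.
\end{theorem}

We need only add distances to Proposition~\ref{prop:free}. Termination plays
no part in this step.

\begin{proposition}\label{prop:metric}
Let $X\in\Met$.
\begin{enumerate}
\item $(\C(X),HK)$ satisfies $(H)$ and $(K)$.
\item If $A$ is a quantitative convex semilattice and $f:X\to A$ is
non-expansive, then so is $f^\sharp$.
\end{enumerate}
\end{proposition}

\begin{proof}
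1) If $\omega$ couples $\varphi,\psi$ and $\omega'$ couples $\varphi',\psi'$,
then $\omega+_p\omega'$ couples $\varphi+_p\varphi'$ and $\psi+_p\psi'$. So
for all $p\in[0,1]$,
\[
K(\varphi+_p\varphi',\psi+_p\psi')
\le pK(\varphi,\psi)+(1-p)K(\varphi',\psi').
\]
Let $r=HK(S,T)$ and $r'=HK(S',T')$. Given $\varphi\in S$ and $\varphi'\in S'$,
choose $\psi\in T$ and $\psi'\in T'$ within distance $r$ and $r'$ of them. We
see that each point of $S+_pS'$ is within $pr+(1-p)r'$ of a point of
$T+_pT'$, and symmetrically. This is $(K)$. Inequality $(H)$ follows, because
$S\oplus S'=\bigcup_{p\in[0,1]}(S+_pS')$, and likewise for $T\oplus T'$.

2) For $\omega\in\D(X\times X)$ with marginals $\omega_1,\omega_2$ we have
\[
d\bigl(\bar f(\omega_1),\bar f(\omega_2)\bigr)
\le\sum_{x,y}\omega(x,y)\,d(x,y).
\]
Indeed, this holds for Dirac $\omega$ because $f$ is non-expansive, and by
$(K)$ it passes from $\omega$ and $\omega'$ to $\omega+_p\omega'$. Taking the
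infimum over couplings shows that $\bar f$ is non-expansive.

Let $r=HK(S,T)$ and take bases of $S$ and $T$. Pair each element of either
base with a point of the other convex set within distance $r$. This gives
finitely many pairs $(\varphi_i,\psi_i)\in S\times T$, where the $\varphi_i$
form a base of $S$ and the $\psi_i$ form a base of $T$. By \eqref{eq:ext} and
repeated use of $(H)$,
\[
d\bigl(f^\sharp(S),f^\sharp(T)\bigr)
\le\max_id\bigl(\bar f(\varphi_i),\bar f(\psi_i)\bigr)\le r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:met}]
Apply Proposition~\ref{prop:metric} to $X+\one$. As a subalgebra and metric
subspace of $\C(X+\one)$, the algebra $\hCd(X)$ satisfies $(H)$ and $(K)$, and
so lies in $\QA(\QET^\bot)$. By $(H)$,
\[HK(\eta(x),\eta(y))\le HK(\{\delta_x\},\{\delta_y\})=d(x,y).\]
Let $f:X\to A$ be non-expansive, with $A\in\QA(\QET^\bot)$. Then $f_\star$ is
non-expansive, since $d(x,\star)=1$ and $A$ is $1$-bounded. Hence so are
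$(f_\star)^\sharp$ and its restriction $f^\downarrow$, which we know to be the
unique homomorphism extending $f$. Thus $\hCd(X)$ is free, with the same
extensions as in Section~\ref{sec:down}, and
Proposition~\ref{prop:monadic} gives the theorem. In particular, the
multiplication $\id^\downarrow$ is non-expansive because the identity is.
\end{proof}

\begin{remark}
As shown in \cite{MSV}, the quantitative version of the theory in
Theorem~\ref{thm:plus} is trivial. Indeed, $(BH)$ and $(K)$ give
$d(a,\star)=d(a+_pa,a+_p\star)\le1-p$ for every $p\in(0,1)$.
\end{remark}

\section{Examples of Applications}

The inclusion of Lemma~\ref{lem:sub} lets one remove the bottom axiom from
equational reasoning. For a term $t$, let $t^\bot$ be the result of replacing
every variable $x$ by $x\oplus\star$.

\begin{corollary}
An equation $s=t$ is derivable in $\ET^\bot$ iff $s^\bot=t^\bot$ is derivable
in $\ET^\star$.
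\end{corollary}

\begin{proof}
An equation over $X$ is derivable iff its two sides have the same value in the
free algebra on $X$. For $\ET^\bot$ this algebra is $\Cd(X)$. For $\ET^\star$
it is $\C(X+\one)$, with extensions $(f_\star)^\sharp$. By
Lemma~\ref{lem:sub}, the value of $t$ in the first is the value of $t^\bot$ in
the second.
\end{proof}

The inclusion is isometric, so distances can be computed in the same way. For
example, let $X=\{x\}$. Subdistributions are then numbers in $[0,1]$, and $K$
is the usual distance. In $\Cd(X)$ the terms $x$, $x+_p\star$ and $\star$
denote $[0,1]$, $[0,p]$ and $\{0\}$. So a program that continues as $x$ with
probability $p$, and otherwise terminates, is at distance $1-p$ from $x$ and
at distance $p$ from $\star$.

\section{Directions for future work}

The argument of Section~\ref{sec:down} depends on the terms $x\oplus\star$,
which generate a model of the new axiom and reduce to $x$ in its presence. It
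would be useful to know which other axioms for termination admit such terms.
One may also ask how much of the argument survives for convex sets that are
not finitely generated, where \eqref{eq:ext} becomes an infinite join.

\end{document}
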